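\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{defn}[lem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\mathbf e}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\eps}{\varepsilon}

\title[Scattering functions and decay of Jacobi matrices]{Scattering functions, Hankel operators, and the decay of Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all solid sequence spaces in which the decay of the entries of a Jacobi matrix is characterized by the differences of the negative Fourier coefficients of its scattering function, corrected for the masses. No decay is assumed in advance. For $\ell^1$ with an arbitrary weight $w\ge1$ the characterization holds precisely when $w(1)+\dots+w(k)=O(w(k)^2)$. This gives the exact range of a theorem of Geronimo and Iliev on increasing Beurling weights of exponential growth. For every other weight, and in particular for trace class perturbations, both implications fail even for absolutely continuous measures.
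\end{abstract}

\maketitle

\section{Introduction}\label{se1}

A basic problem in the theory of orthogonal polynomials is to read off from a measure how fast its recurrence coefficients converge. On the unit circle Baxter \cite{ba} treated it with Banach algebras, and Geronimo and Mart\'{\i}nez-Finkelshtein \cite{gm} handled exponential weights through the negative Fourier coefficients of the scattering function. On the real line Guseinov \cite{gus} characterized the scattering data of Jacobi matrices with a finite first moment, and weighted versions of this class were studied in \cite{ger1,gn,ger3}. Exponential rates were described by Damanik and Simon \cite{ds} and Simon \cite{si}. Ryckman \cite{ry1,ry2} obtained spectral equivalences for certain classes of conditionally summable coefficients, and Golinskii, Kheifets and Yuditskii \cite{gky} solved the scattering problem in the class of \cite{ry2}. Our starting point is the work of Geronimo and Iliev \cite[Theorem 4.22]{gi}. They consider coefficients already known to decay exponentially, and an increasing Beurling weight $\nu$ of exponential growth. They express the convergence of $\sum n\nu(2n)(|a_n^2-1|+|b_n|)$ in terms of the masses and the negative Fourier coefficients of the scattering function.

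Here we drop the a priori decay and determine for which rates such an equivalence is true. In Section~\ref{se2} we define a class $\cK$ of measures with finitely many masses and a density whose reciprocal is integrable. To each of them we attach a sequence $\Gamma$ built from the scattering function and the masses. Section~\ref{se3} expresses the recurrence coefficients through Hankel operators and expands them to second order. With $V_n=|a_n^2-1|+|b_n|$, the statement we study is that, for every measure $\rho$,
\begin{equation}\label{equiv}
V\in X\quad\Longleftrightarrow\quad \rho\in\cK\ \text{ and }\ \Gamma\in X .
\end{equation}
In Section~\ref{se4} we prove it for the space defined by $\sum_{k\ge n}|u_k|=o(1/n)$, which is strictly larger than the first moment class and is not contained in Ryckman's classes. We then find all solid spaces $X$ for which \eqref{equiv} holds (Theorem~\ref{solid}). They include $\ell^p$ with the weight $n^s$ down to the critical exponent $s=2-1/p$, $p<\infty$, as well as superexponential rates. In Section~\ref{se5} we show that \eqref{equiv} holds for $X=\ell^1_w$ exactly when $\sum_{n\le k}w(n)=O(w(k)^2)$. One might hope to reach slower rates, such as trace class, by considering only measures in $\cK$ without masses. We prove that both implications fail for such measures, for every weight $w\ge1$ outside this range (Theorem~\ref{weights}). We also find that the statement in \cite{gi} needs a regularity assumption on $\nu$, which our formulation avoids (Remark~\ref{flat}).

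Several of the tools are known. The Hankel metric of Section~\ref{se3} was used for Jacobi matrices on the whole line by Volberg and Yuditskii \cite{vy}, who also showed that an integrable reciprocal density gives uniqueness in inverse scattering. The outer property in Lemma~\ref{jost} goes back to Adamyan, Arov and Krein \cite{aak}, and our resolvent identities are discrete relatives of the trace formula in \cite{dt}. Ryckman \cite{ry1} used a fixed point argument for the Geronimus relations, as we do for the Marchenko equation. Under a first moment condition, error bounds quadratic in the tails are classical \cite{ma,gus,te}, and for increasing weights the positive half of Theorem~\ref{weights} is close to that theory. What we add is the extension to the critical class, the necessary and sufficient conditions on the space, and the counterexamples.

\section{Scattering functions}\label{se2}

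Throughout, $\rho$ is a probability measure on the real line with bounded infinite support. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
xp_{n-1}=a_np_n+b_np_{n-1}+a_{n-1}p_{n-2},\qquad n\ge1,
\end{equation}
with $p_{-1}=0$, $p_0=1$ and $a_0=1$. Any bounded sequences $a_n>0$ and $b_n\in\mathbb R$ come from exactly one $\rho$. We write $J$ for the Jacobi matrix and put
$$V_n=|a_n^2-1|+|b_n|,\qquad x=z+1/z .$$
The coefficients called $a_n$ and $b_{n-1}$ in \cite{gi} are our $a_n/2$ and $b_n/2$. The symbol $\int_\T$ denotes the mean over the unit circle. We let $H^2$ be the real Hilbert space of Hardy functions $g=\sum g_kz^k$ with real coefficients, so that $\bar g=g(1/z)$ on $\T$.

\begin{defn}\label{class}
We say that $\rho\in\cK$ if
$$
d\rho=\sigma(x)\chi_{[-2,2]}(x)\,dx+\sum_{j=1}^N\rho_j\delta_{x_j},\qquad \int_{-2}^2\frac{dx}{\sigma(x)}<\infty,
$$
where $N<\infty$, $\rho_j>0$, and $x_j=z_j+1/z_j$ with distinct $z_j\in(-1,1)\setminus\{0\}$. Let $B$ be the Blaschke product with simple zeros $z_j$. The \emph{Jost function} $f$ is the product of $B$ and an outer function, determined by
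$$
f(0)>0,\qquad \sigma(2\cos\theta)=\frac{|\sin\theta|}{\pi|f(e^{i\theta})|^2}.
$$
The \emph{scattering function} is $\cS=f(1/z)/f(z)$, $z\in\T$, and the \emph{scattering sequence} is
\begin{equation}\label{defF}
F_m=-\int_\T\cS z^m+\sum_{j=1}^N\gamma_jz_j^m,\qquad \gamma_j=\frac{(1-z_j^2)^2}{\rho_jz_j^4f'(z_j)^2},\qquad m\ge0 .
\end{equation}
For this or any other sequence $F$ we set
$$G_m=F_m-F_{m+2},\qquad \Gamma_n=|G_{2n-1}|+|G_{2n}|.$$
\end{defn}

Since $1/\sigma$ and $\sigma$ are integrable, $f$ is well defined, and both $f$ and $(1-z^2)B/f$ lie in $H^2$. Also $F_m\to0$. After rescaling, the probability measures in the class $\mathcal M$ of \cite{gi} belong to $\cK$ and have the same $f$ and $\cS$.

The definitions of $f$ and $F$ still make sense if $\rho$ has, in addition, a singular part $\rho_s$ on $[-2,2]$. We shall have to rule out such a part later, so we allow it for now. For $g\in H^2$ define $Ug\in L^2(\rho)$ to be zero $\rho_s$-almost everywhere, and otherwise by
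$$
Ug=\frac{\bar fg-f\bar g}{z-1/z}\ \text{ on }[-2,2],\qquad Ug(x_j)=c_jg(z_j),\quad c_j=-\frac{1-z_j^2}{\rho_jz_j^2f'(z_j)} .
$$
Clearly $U(xg)=xUg$ for $g\in zH^2$.

\begin{lem}\label{Ulem}
Let $n\ge1$.
\begin{itemize}
\item[(i)] For $g,h\in H^2$ we have $\langle Ug,Uh\rangle_\rho=[g,h]$, where
\begin{equation}\label{form}
[g,h]=\sum_kg_kh_k+\sum_{j,k}F_{j+k}g_jh_k
\end{equation}
and the double sum is understood as a bounded bilinear form.
\item[(ii)] If $g\in z^nH^2$ and $P(x)=P_{n-1}x^{n-1}+\dots+P_0$, then $\langle Ug,P\rangle_\rho=g_nP_{n-1}/f(0)$.
\item[(iii)] If $\rho\in\cK$, then $U(z^nH^2)$ is dense in the closed span of $p_{n-1},p_n,\dots$.
\end{itemize}
\end{lem}

\begin{proof}
Integration against $\sigma\,dx$ is the same as taking the mean over $\T$ with the weight $|z-1/z|^2/(2|f|^2)$. Hence $\sigma\,dx$ contributes $\int_\T(g\bar h-\cS gh)$ to $\langle Ug,Uh\rangle_\rho$. Since $\rho_jc_j^2=\gamma_j$, this proves (i).

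In the same way, for $h\in L^2(\rho)$,
\begin{equation}\label{pair}
\langle Ug,h\rangle_\rho=\int_\T g\eta+\sum_j\rho_jc_jg(z_j)h(x_j),\qquad \eta=\frac{(1/z-z)h(x)}{f}\in L^2(\T).
\end{equation}
For $h=P$ the integral equals $\frac1{2\pi i}\oint g(z)(1-z^2)P(x)z^{-2}f(z)^{-1}dz$. The residue theorem applies because $g(1-z^2)B/f\in H^1$. The residues at the $z_j$ cancel the sum in \eqref{pair}, and the residue at $0$ is $g_nP_{n-1}/f(0)$. This is (ii).

By (ii), the polynomials of degree at most $n-2$ are orthogonal to $U(z^nH^2)$. For (iii) we must show that every $h\perp U(z^nH^2)$ is such a polynomial. Taking $g\in z^nBH^2$ in \eqref{pair} gives $z^{n-1}B\eta\in H^2$. Multiplying by $f/B\in H^2$ we get $z^{n-1}(1/z-z)h(x)\in H^1$. The function $(1/z-z)h(x)$ changes sign under $z\to1/z$, so it is a Laurent polynomial of degree at most $n-1$. Thus $h$ agrees a.e.\ on $[-2,2]$ with a polynomial $P$ of degree at most $n-2$. Now \eqref{pair} for $h-P$ gives $\sum_j\rho_jc_jg(z_j)(h-P)(x_j)=0$ for all $g\in z^nH^2$. Hence $h=P$ at the mass points too.
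\end{proof}

\section{Hankel operators}\label{se3}

Let now $F$ be any sequence. Whenever they make sense in $\ell^2$, we use the vectors and operators
\begin{gather*}
\ve=(1,0,0,\dots),\qquad \vf_m=(F_{m+k})_{k\ge0},\qquad \vg_m=(G_{m+k})_{k\ge0},\\
\cH_m=(F_{m+j+k})_{j,k\ge0},\qquad \cG_m=\cH_m-\cH_{m+2},\qquad \cR_m=(I+\cH_m)^{-1}.
\end{gather*}
The norms of $\cH_m$ and $\cG_m$ do not increase with $m$. With the bilinear pairing $(u,v)=\sum u_kv_k$ we put
\begin{equation}\label{defr}
r_n=(\cR_{2n}\ve,\ve),\qquad \kappa_n=-(\cR_{2n+2}\vf_{2n+1},\ve),
\end{equation}
and, for real $F$,
$$\tilde a_n=\sqrt{r_{n+1}/r_n},\qquad \tilde b_n=\kappa_n-\kappa_{n-1}.$$
Note that $\tilde a_n$ and $\tilde b_n$ depend only on the $F_m$ with $m\ge2n-1$.

\begin{lem}\label{jost}
Let $F$ be real with $\|\cH_{2n_0}\|<1$, and put
$$\psi_n(z)=r_n^{-1/2}\sum_{k\ge0}(\cR_{2n}\ve)_kz^{n+k},\qquad n\ge n_0 .$$
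These functions form an orthonormal basis of $z^{n_0}H^2$ for the inner product \eqref{form}, and
\begin{equation}\label{psirec}
x\psi_n=\tilde a_n\psi_{n+1}+\tilde b_n\psi_n+\tilde a_{n-1}\psi_{n-1},\qquad n>n_0 .
\end{equation}
Moreover, each $z^{-n}\psi_n$ is outer, and $z^{-n}\psi_n\to1$ in $H^2$.
\end{lem}

\begin{proof}
On $z^nH^2$ the form \eqref{form} is given by $I+\cH_{2n}$, so it defines an equivalent norm. We have $[\psi_n,g]=r_n^{-1/2}g_n$ for $g\in z^nH^2$. Thus $\psi_n$ is a unit vector in $z^nH^2$ orthogonal to $z^{n+1}H^2$, which proves the first claim.

Dropping the first row of $(I+\cH_{2n})y=\ve$ shows that $(y_1,y_2,\dots)=-y_0\cR_{2n+2}\vf_{2n+1}$. Therefore $\psi_n=\sqrt{r_n}\,z^n(1+\kappa_nz+\cdots)$. Multiplication by $x$ is symmetric for \eqref{form} on $z^{n_0+1}H^2$, so $x\psi_n$ is a combination of $\psi_{n-1},\psi_n,\psi_{n+1}$. Comparing the coefficients of $z^{n-1}$ and $z^n$, and using symmetry once more, gives \eqref{psirec}. The convergence follows from $\cR_{2n}\ve=\ve-\cR_{2n}\vf_{2n}$ and $\|\vf_{2n}\|\to0$.

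Finally write $\psi_n=\Theta h$, where $\Theta$ is inner, $z^{-n}h$ is outer, and both have real coefficients. Let $c=\Theta(0)$ and $g=(\Theta-c)(1-c\Theta)h\in z^{n+1}H^2$. On $\T$ we have $g=|\Theta-c|^2\psi_n$. So the first sum in $[\psi_n,g]$ equals $\|(\Theta-c)h\|^2$. In the second sum a bounded analytic factor may be moved from one argument to the other. We may thus replace the arguments by $(\Theta-c)\Theta h$ and $(1-c\Theta)h$, each of norm $\|(\Theta-c)h\|$. Since $[\psi_n,g]=0$ and $\|\cH_{2n}\|<1$, it follows that $\Theta=c$.
\end{proof}

\begin{thm}\label{march}
\begin{itemize}
\item[(i)] If $\rho\in\cK$ and its scattering sequence satisfies $\|\cH_{2n_0}\|<1$ with $n_0\ge1$, then $a_n=\tilde a_n$ and $b_n=\tilde b_n$ for $n>n_0$.
\item[(ii)] Let $F$ be real with $\|\cH_{2n_0}\|<1$, $n_0\ge0$. Let $\rho$ be any measure with $a_n=\tilde a_n$ and $b_n=\tilde b_n$ for $n>n_0$. Then $\rho\in\cK$, it has at most $2n_0$ mass points, and its scattering sequence equals $F_m$ for $m\ge2n_0+2$.
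\end{itemize}
\end{thm}

\begin{proof}
In case (i), Lemma~\ref{Ulem} shows that for $n\ge n_0$ the map $U$ is an isometry from $z^nH^2$, with the form \eqref{form}, onto the closed span of $p_{n-1},p_n,\dots$. Hence $U\psi_n=\pm p_{n-1}$, and the sign is positive by Lemma~\ref{Ulem}(ii). Now apply $U$ to \eqref{psirec}.

For (ii), keep $\psi_n$ for $n>n_0$, and redefine $\psi_{n_0},\dots,\psi_0$ so that
\begin{equation}\label{full}
x\psi_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1},\qquad n\ge1 .
\end{equation}
This multiplies $\psi_{n_0}$ by a positive constant. We have $\psi_n\in z^nH^2$ for all $n\ge0$, and $\psi_1'(0)=\psi_0(0)>0$. By Lemma~\ref{jost}, $a_n\to1$ and $b_n\to0$, so the essential spectrum of $J$ is $[-2,2]$.

For $0<|z|<1$ the sequence $(\psi_n(z))_{n\ge1}$ is square summable, and $x-J$ maps it to $(\psi_0(z),0,0,\dots)$. Thus
$$M(z):=\int\frac{d\rho(t)}{z+1/z-t}=\frac{\psi_1(z)}{\psi_0(z)}.$$
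The functions $\psi_0$ and $\psi_1$ have no common zero in the disk, because $\psi_{n_0}$ vanishes only at the origin. So the zeros $z_j$ of $\psi_0$ are simple and correspond to the masses of $\rho$ outside $[-2,2]$. The same argument shows that $J$ with its first $n_0$ rows and columns removed has no spectrum outside $[-2,2]$. By the min-max principle there are at most $2n_0$ points $z_j$.

On $\T$ the Wronskian $a_n(\psi_{n+1}\bar\psi_n-\psi_n\bar\psi_{n+1})$ does not depend on $n$, and it tends to $z-1/z$ in $L^1$. Therefore
\begin{equation}\label{wr}
\psi_1\bar\psi_0-\psi_0\bar\psi_1=z-1/z .
\end{equation}
It follows that the density of $\rho$ is $\pi^{-1}\operatorname{Im}M(e^{i\theta})=\sin\theta/(\pi|\psi_0|^2)$, $0<\theta<\pi$. Its reciprocal is integrable, since $\psi_0\in H^2$.

The function $(1-z^2)/(1-tz+z^2)$ has positive real part in the disk for $t\in[-2,2]$. Hence $BM$ belongs to the Smirnov class. By \eqref{full}, $\psi_{n_0}/\psi_0=P_1(x)M+P_2(x)$ with polynomials $P_1,P_2$. So $z^kB\psi_{n_0}/\psi_0$ is in the Smirnov class for large $k$. As $z^{-n_0}\psi_{n_0}$ is outer, $\psi_0$ has no singular inner factor. We conclude that $\psi_0=f$.

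We have $U\psi_0=0$, and by \eqref{wr} $U\psi_1=1$ Lebesgue-a.e.\ on $[-2,2]$. The residue of $M$ at $z_j$ gives $\rho_j=(1-z_j^{-2})\psi_1(z_j)/f'(z_j)$, that is, $U\psi_1(x_j)=1$. By Lemma~\ref{Ulem}(ii),
$$1-\rho_s([-2,2])=\langle U\psi_1,1\rangle_\rho=\psi_1'(0)/f(0)=1 .$$
Thus $\rho\in\cK$, and \eqref{full} gives $U\psi_n=p_{n-1}$ for all $n$. The functions $\psi_n$, $n>n_0$, are therefore orthonormal both for the form built from $F$ and for the form built from the scattering sequence of $\rho$. They span a dense subspace of $z^{n_0+1}H^2$, so the two forms coincide there.
\end{proof}

We shall need the next estimate for complex sequences as well.

\begin{lem}\label{est}
Let $F$ be complex with $\|\cH_{2n-1}\|\le1/2$. Put
$$\tau=\|\cG_{2n-1}\|+\sup_{m\ge2n-1}|F_m|,\qquad \mu=\sum_{m\ge2n-1}|F_m|^2 .$$
Then, with absolute constants,
\begin{align}
r_n&=1-F_{2n}+O(\mu),\label{e1}\\
r_{n+1}-r_n&=G_{2n}-F_{2n}^2-F_{2n+1}^2+O(\tau\mu),\label{e2}\\
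\kappa_n-\kappa_{n-1}&=G_{2n-1}-F_{2n}(F_{2n-1}+F_{2n+1})+O(\tau\mu).\label{e3}
\end{align}
\end{lem}

\begin{proof}
Below $k,l,m\ge2n-1$. We have $\|\cR_l\vf_k\|\le2\sqrt\mu$ and $\cR_l\ve=\ve-\cR_l\vf_l$. Hence $r_n=1-F_{2n}+(\cR_{2n}\vf_{2n},\vf_{2n})$, which gives \eqref{e1}. Summation by parts gives
$$\cH_l\vg_m=F_m\vf_l+F_{m+1}\vf_{l+1}-\cG_l\vf_{m+2},$$
so $\|\cH_l\vg_m\|\le2\tau\sqrt\mu$. Consequently
\begin{equation}\label{parts}
(\vg_m,\cR_l\vf_k)=(\vg_m,\vf_k)-(\cH_l\vg_m,\cR_l\vf_k)=(\vg_m,\vf_k)+O(\tau\mu).
\end{equation}
The resolvent identity $\cR_{2n+2}-\cR_{2n}=\cR_{2n}\cG_{2n}\cR_{2n+2}$ yields
\begin{align*}
r_{n+1}-r_n&=\bigl(\cG_{2n}(\ve-\cR_{2n+2}\vf_{2n+2}),\ \ve-\cR_{2n}\vf_{2n}\bigr),\\
\kappa_n-\kappa_{n-1}&=\bigl(\vg_{2n-1}-\cG_{2n}\cR_{2n+2}\vf_{2n+1},\ \ve-\cR_{2n}\vf_{2n}\bigr).
\end{align*}
Expand these expressions and use \eqref{parts}. Up to $O(\tau\mu)$ they equal
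$$G_{2n}-(\vg_{2n},\vf_{2n}+\vf_{2n+2})\quad\text{and}\quad G_{2n-1}-(\vg_{2n-1},\vf_{2n})-(\vg_{2n},\vf_{2n+1}).$$
The remaining sums telescope: $(\vg_m,\vf_m+\vf_{m+2})=F_m^2+F_{m+1}^2$ and $(\vg_m,\vf_{m+1})=F_mF_{m+1}$.
\end{proof}

For a sequence $u$ we write $T_n(u)=\sum_{k\ge n}|u_k|$. We shall repeatedly use the inequality
\begin{equation}\label{min}
\sum_{k\ge1}\min(t,\eps/k)^2\le\int_0^\infty\min(t,\eps/s)^2\,ds=2\eps t .
\end{equation}

\begin{coro}\label{second}
Let $F$ be real with $F_m\to0$. Suppose that $T_k(\Gamma)\le\eps/k$ for all $k\ge n$, where $\eps\le1/20$. Then $\|\cH_{2n-1}\|\le1/2$ and, with absolute constants,
\begin{align*}
\tilde a_n^2-1&=G_{2n}-F_{2n}F_{2n+2}-F_{2n+1}^2+O(\eps T_n(\Gamma)^2),\\
\tilde b_n&=G_{2n-1}-F_{2n}(F_{2n-1}+F_{2n+1})+O(\eps T_n(\Gamma)^2).
\end{align*}
In particular, there is an absolute constant $C_0$ such that
\begin{equation}\label{C0}
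|\tilde a_n^2-1-G_{2n}|+|\tilde b_n-G_{2n-1}|\le C_0T_n(\Gamma)^2 .
\end{equation}
\end{coro}

\begin{proof}
Since $F_m=\sum_{k\ge0}G_{m+2k}$, we have $|F_m|\le\min(T_n(\Gamma),2\eps/m)$ for $m\ge2n-1$. Hilbert's inequality gives $\|\cH_{2n-1}\|\le2\pi\eps<1/2$. Also $\tau\le2T_n(\Gamma)$, and $\mu\le4\eps T_n(\Gamma)$ by \eqref{min}. The second formula is now \eqref{e3}. For the first, note that $r_n\ge2/3$, and multiply \eqref{e2} by $1/r_n=1+F_{2n}+O(\mu)$.
\end{proof}

\section{Solid spaces}\label{se4}

We first treat the class which will turn out to be the largest possible one.

\begin{thm}\label{critical}
For any measure $\rho$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $T_n(V)=o(1/n)$;
\item[(ii)] $\rho\in\cK$ and $T_n(\Gamma)=o(1/n)$.
\end{itemize}
If they hold, then $T_n(V)=(1+o(1))T_n(\Gamma)$ and
\begin{equation}\label{asym}
\begin{split}
a_n^2-1&=G_{2n}-F_{2n}F_{2n+2}-F_{2n+1}^2+o(T_n(\Gamma)^2),\\
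b_n&=G_{2n-1}-F_{2n}(F_{2n-1}+F_{2n+1})+o(T_n(\Gamma)^2).
\end{split}
\end{equation}
There is an absolute constant $\eps_0>0$ such that $\rho$ has no mass points if, in addition, $T_n(V)\le\eps_0/n$ for all $n\ge1$.
\end{thm}

\begin{proof}
Assume (ii). Corollary~\ref{second} and Theorem~\ref{march}(i) give \eqref{asym}. In particular $|V_n-\Gamma_n|\le C_0T_n(\Gamma)^2$ for large $n$. By \eqref{min}, $\sum_{k\ge n}T_k(\Gamma)^2=o(T_n(\Gamma))$. So the two tails are asymptotically equal, and (i) holds.

Assume (i). Put $v_{2n-1}=b_n$, $v_{2n}=a_n^2-1$ and $\eps_0=\min(1/40,1/(8C_0))$. Choose $n_1$ so that $T_n(V)\le\eps_0/n$ for $n\ge n_1$. Let $\mathcal C$ be the set of real sequences $(G_m)_{m\ge2n_1-1}$ with
$$|G_{2n-1}-v_{2n-1}|+|G_{2n}-v_{2n}|\le4C_0T_n(V)^2,\qquad n\ge n_1 .$$
This is a compact convex subset of $\ell^1$. For $G\in\mathcal C$ put $F_m=\sum_{k\ge0}G_{m+2k}$. By \eqref{min},
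\begin{equation}\label{twice}
T_n(\Gamma)\le(1+8C_0\eps_0)T_n(V)\le2T_n(V),\qquad n\ge n_1 .
\end{equation}
So Corollary~\ref{second} applies. Define $\Phi(G)_{2n-1}=\tilde b_n$ and $\Phi(G)_{2n}=\tilde a_n^2-1$. By \eqref{C0} and \eqref{twice}, the map $G\mapsto v+G-\Phi(G)$ sends $\mathcal C$ into itself.

This map is continuous. Indeed, $mF_m\to0$ uniformly on $\mathcal C$ by \eqref{twice}. Hence, by Hilbert's inequality, convergence in $\mathcal C$ implies norm convergence of the Hankel operators. So each coordinate of $\Phi$ is continuous, which is enough on the compact set $\mathcal C$.

Schauder's theorem now gives $G\in\mathcal C$ with $\Phi(G)=v$. Theorem~\ref{march}(ii) with $n_0=n_1$, together with \eqref{twice}, proves (ii). If $n_1=1$ we set $F_0=0$. Then $\|\cH_0\|\le8\pi\eps_0<1$, and we may take $n_0=0$.
\end{proof}

The quadratic terms in \eqref{asym} are really present.

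\begin{lem}\label{lower}
Let $u_n\ge0$ and $T_n(u)=o(1/n)$.
\begin{itemize}
\item[(i)] If $a_n=1$ and $b_n=u_n$, then $T_n(u)^2\le4(u_n^2+\Gamma_n)$ for large $n$.
\item[(ii)] If $\rho\in\cK$ has $G_{2n-1}=u_n$ and $G_{2n}=0$ for large $n$, then $T_n(u)^2\le4(u_n^2+V_n)$ for large $n$.
\end{itemize}
\end{lem}

\begin{proof}
Write $T_n=T_n(u)$. In both cases $G_{2k-1}=u_k+O(T_k^2)$ and $G_{2k}=O(T_k^2)$, by Theorem~\ref{critical}. Summing with the aid of \eqref{min}, we get $F_{2n+1}=T_{n+1}+o(T_n)$, while $F_{2n}$ and $F_{2n+2}$ are $o(T_n)$. Thus \eqref{asym} gives
$$G_{2n}-(a_n^2-1)=T_{n+1}^2+o(T_n^2).$$
It remains to use $T_n^2\le2u_n^2+2T_{n+1}^2$.
\end{proof}

A vector space $X$ of real sequences $(u_n)_{n\ge1}$ will be called \emph{solid} if it contains the finitely supported sequences, and if $u\in X$ and $|u'_n|\le|u_n|$ for all $n$ imply $u'\in X$. No norm, monotonicity or shift invariance is required.

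\begin{thm}\label{solid}
For a solid space $X$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] for every measure $\rho$ we have $V\in X$ if and only if $\rho\in\cK$ and $\Gamma\in X$;
\item[(ii)] every $u\in X$ satisfies $T_n(u)=o(1/n)$ and $(T_n(u)^2)_{n\ge1}\in X$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii). If either side of the equivalence in (i) holds, then Theorem~\ref{critical} applies. It shows that $\rho\in\cK$, and that $V_n-\Gamma_n$ is both $O(T_n(V)^2)$ and $O(T_n(\Gamma)^2)$. Hence $V-\Gamma\in X$, and the other side holds too.

Assume (i), and let $u\in X$. We may suppose that $u_n\ge0$. If $\limsup nT_n(u)>0$, take $a_n=1$ and $b_n=\min(Au_n,1)$, with $A$ so large that $T_n(b)>4/n$ for infinitely many $n$. For such an $n\ge2$ choose $n'$ with $\sum_{k=n}^{n'}b_k>3/n$. Let $y_k$ rise linearly from $0$ to $1$ on $[\lfloor n/2\rfloor,n]$, equal $1$ on $[n,n']$, fall linearly to $0$ on $[n',n'+n]$, and vanish elsewhere. Then
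$$((J-2)y,y)=\sum b_ky_k^2-\sum(y_{k+1}-y_k)^2>\frac3n-\frac2n-\frac1n=0 .$$
There are infinitely many such vectors with mutually separated supports. So the support of $\rho$ has infinitely many points in $(2,\infty)$. Thus $V\in X$ but $\rho\notin\cK$, contrary to (i).

Hence $T_n(u)=o(1/n)$. Now take $a_n=1$ and $b_n=u_n$. Then $\Gamma\in X$ by (i), and Lemma~\ref{lower}(i) shows that $(T_n(u)^2)\in X$.
\end{proof}

\begin{coro}\label{lp}
Let $X=\{u:(n^su_n)\in\ell^p\}$. For $1\le p<\infty$ the equivalence \eqref{equiv} holds if and only if $s\ge2-1/p$. For $p=\infty$ it holds if and only if $s>2$. It also holds for $X=\{u:u_n=o(n^{-2})\}$, and for $X=\{u:u_n=O(1/w(n))\}$ whenever $w(n)/n^2$ increases to infinity, however fast.
\end{coro}

\begin{proof}
Outside the stated ranges $X$ contains $(n^{-2})$, so condition (ii) of Theorem~\ref{solid} fails. If $p<\infty$ and $s\ge2-1/p$, then H\"older's inequality gives $T_n(u)=o(1/n)$, and Hardy's inequality gives $(T_n(u)/n)\in X$. Hence $(T_n(u)^2)\in X$. In the remaining cases these two properties are immediate.
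\end{proof}

\begin{remark}
The integrability of $1/\sigma$ cannot be replaced by the Szeg\H{o} condition. If $\sigma$ is a multiple of $(2-x)\sqrt{4-x^2}$ and there are no masses, then $f$ is a multiple of $1/(1-z)$. So $\cS=-z$ and $F=0$. But this measure is not in $\cK$, and by Theorem~\ref{critical} its coefficients do not even satisfy $T_n(V)=o(1/n)$.
\end{remark}

\section{Weights}\label{se5}

Let $w(n)\ge1$, $n\ge1$, be an arbitrary sequence. Put $W(k)=\sum_{n\le k}w(n)$, and let $\ell^1_w$ be the space of sequences with $\sum w(n)|u_n|<\infty$. If $w$ grows slowly, the proof of Theorem~\ref{solid} refutes \eqref{equiv} by producing infinitely many masses. This leaves open whether $V$ and $\Gamma$ have the same decay for measures in $\cK$. To show that they need not, we construct sequences for which the cubic term of $r_n$ is much larger than the linear one.

In the next two lemmas $C$ and $c$ denote positive constants independent of $L$ and $K$. We use the following theorem of Shapiro and Rudin \cite{ru}: there are signs $\epsilon_k=\pm1$ such that $|\sum_{k<L}\epsilon_kz^k|\le5\sqrt L$ on $\T$ for every $L$.

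\begin{lem}\label{pattern}
Suppose that $\liminf W(k)/k^2=0$, and fix $N_0\ge1$. For every sufficiently large integer $L$ there are positive integers $K$ and $\ell$ with $W(\ell)\le CL^3K^2$, and a real polynomial $\Xi(z)=\sum_{n>10\ell}\xi_nz^n$, with the following properties.
\begin{itemize}
\item[(i)] $|\xi_n|\le L^{-4/5}/K$, $\ \sum|\xi_n|\le3L^{1/5}$, and $\sum|\xi_n-\xi_{n+1}|\le6L^{1/5}/K$.
\item[(ii)] All partial sums of $\Xi$ are bounded on $\T$ by $CL^{-3/10}$.
\item[(iii)] $\sum_nw(n)(|\xi_n-\xi_{n+1}|+\xi_n^2)\le CL^{-1/5}$.
\item[(iv)] The numbers $\omega_n=\sum_{j,k\ge0}\xi_{n+j}\xi_{n+j+k}\xi_{n+k}$ satisfy
$$\sum_{N_0<n\le\ell}w(n)|\omega_n-\omega_{n+1}|\ge cL^{1/5}.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $\delta=L^{-17/5}$ and $\ell_j=3\cdot45^jL^3$. For large $L$ we have $W(\ell_0)\ge\ell_0>\delta\ell_0^2$. On the other hand $\liminf_jW(\ell_j)/\ell_j^2=0$, since $W$ is increasing. So there is $j$ such that $K=45^j$ and $\ell=3KL^3$ satisfy
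\begin{equation}\label{scale}
W(\ell)>\delta\ell^2,\qquad W(45\ell)\le45^2\delta\ell^2 .
\end{equation}
In particular $W(\ell)\le CL^3K^2$. Note also that $\delta\ell/K=3L^{-2/5}$.

Put $P(z)=\sum_{k<L}\epsilon_kz^k$, $\beta(z)=(1+z+\dots+z^{K-1})/K$, and
$$\Xi_i(z)=L^{-4/5}\beta(z)P(z^{3KL^{i-1}}),\qquad i=1,2,3 .$$
These polynomials have degree less than $\ell$. Consider
$$E(z)=2(1-1/z)\,\Xi_1(z)\,\Xi_2(z)\,\Xi_3(1/z)=\sum_{n=-\ell}^{2\ell}E_nz^n .$$
The product $P(z^{3K})P(z^{3KL})P(z^{-3KL^2})$ has $L^3$ coefficients $\pm1$, located at distinct multiples of $3K$. The coefficients of $\beta(z)^2\beta(1/z)$ are nonnegative, occupy $3K-2$ consecutive places, and have sum $1$. So their total variation is at least $2/(3K)$. Hence $\sum|E_n|\ge L^{3/5}/K$. For large $L$ we have $W(\ell)\ge2W(N_0)$. Averaging over the integers $s\in[-2\ell,2\ell]$, we find one for which
\begin{equation}\label{echo}
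\sum_{N_0<n\le\ell}w(n)|E_{n-s}|\ge\frac{L^{3/5}}{K}\cdot\frac{W(\ell)}{10\ell}\ge\frac3{10}L^{1/5}.
\end{equation}

We take $\Xi=z^{s_1}\Xi_1+z^{s_2}\Xi_2+z^{s_3}\Xi_3$, with
$$s_1\in(10\ell,11\ell],\qquad s_2\in(30\ell,31\ell],\qquad s_3=s_1+s_2-s\in(38\ell,44\ell].$$
The three blocks are separated, and (i) and (ii) are clear. Without the weight, each block contributes at most $3L^{1/5}/K$ to the sum in (iii). So its weighted contribution, averaged over any $\ell$ consecutive positions in $(10\ell,44\ell]$, is at most
$$\frac{3L^{1/5}}{K}\cdot\frac{W(45\ell)}{\ell}\le CL^{-1/5}.$$
Choose $s_1$ so that the first block contributes no more than its average. Then choose $s_2$ so that the other two together contribute no more than the sum of their averages. This gives (iii).

For $n\le\ell$, the number $\omega_n-\omega_{n+1}$ is the coefficient of $z^n$ in $(1-1/z)\Xi(z)^2\Xi(1/z)$. The term of this product containing $z^{s_i+s_j-s_k}$ can reach an exponent in $[1,\ell]$ only if $|s_i+s_j-s_k|\le2\ell$. If $k\le\max(i,j)$, then $s_i+s_j-s_k>10\ell$. Also $2s_1-s_3<2s_1-s_2<-8\ell$ and $2s_2-s_3>16\ell$. Only $\{i,j\}=\{1,2\}$, $k=3$ remains. Thus $\omega_n-\omega_{n+1}=E_{n-s}$ for $1\le n\le\ell$, and (iv) follows from \eqref{echo}.
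\end{proof}

\begin{lem}\label{block}
Suppose that $\liminf W(k)/k^2=0$. Given $N_0\ge1$ and $\eps>0$, there is a real finitely supported sequence $F$, vanishing at odd indices, such that $\|\cH_0\|\le\eps$ and
$$\sum_{n>N_0}w(n)\Gamma_n\le\eps,\qquad \sum_{n>N_0}w(n)|r_{n+1}-r_n|\ge1 .$$
There is also such a sequence with the roles of the two sums interchanged.
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{pattern}, with $L$ large, and a complex parameter $|t|\le L^{1/25}$. By (i) of that lemma, $\sum\xi_n^2\le3L^{-3/5}/K$.

We begin with an observation. Let $y_n(t)$, $N_0<n\le\ell$, be analytic in this disk. Suppose that $|y_n(t)|\le CL^2/K^2$, and that the coefficient of $t^3$ in $y_n$ is $\pm(\omega_n-\omega_{n+1})$. Then, for large $L$,
\begin{equation}\label{obs}
\max_{0\le t\le1}\ \sum_{N_0<n\le\ell}w(n)|y_n(t)|\ge1 .
\end{equation}
Indeed, in the weighted norm the vector $y(t)$ is bounded by $CL^5$. By Cauchy's estimate its Taylor coefficient of order $d$ has norm at most $CL^{5-d/25}$. So on $[0,1]$ it differs by $O(L^{-1/25})$ from its Taylor polynomial of degree $125$. By Lagrange interpolation, the maximum of the norm of this polynomial on $[0,1]$ is at least an absolute multiple of the norm of its cubic coefficient. The latter tends to infinity by Lemma~\ref{pattern}(iv).

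\smallskip
\emph{The first sequence.} Take $F_{2n}=t\xi_n$ and $F_{2n+1}=0$. Then $\|\cH_0\|\le|t|\sup_\T|\Xi|\to0$ as $L\to\infty$. In Lemma~\ref{est} we have $\tau\le CL/K$ and $\mu\le C/K$. Since $\xi_n=\xi_{n+1}=0$ for $n\le\ell$, formula \eqref{e2} shows that $y_n=r_{n+1}-r_n$ is $O(L/K^2)$ there. The Neumann series
\begin{equation}\label{neu}
r_n=1-F_{2n}+\sum_{m\ge2n}F_m^2-\sum_{j,k\ge0}F_{2n+j}F_{2n+j+k}F_{2n+k}+\cdots
\end{equation}
shows that its cubic coefficient is $\omega_n-\omega_{n+1}$. Choose $t\in[0,1]$ by \eqref{obs}. The bound on $\Gamma$ follows from Lemma~\ref{pattern}(iii).

\smallskip
\emph{The second sequence.} Let $Q_0=1$ and $Q_n(z)=Q_{n-1}(z)-t\xi_nz^nQ_{n-1}(1/z)$. Let $Q$ be the eventual value of these polynomials. For $z\in\T$ the vectors $q_n=(Q_n(z),Q_n(1/z))^T$ satisfy
$$q_n-q_{n-1}=A_nq_{n-1},\qquad A_n=-t\xi_n\begin{pmatrix}0&z^n\\z^{-n}&0\end{pmatrix}.$$
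With $Y_n=\sum_{k\le n}A_k$, summation by parts gives
$$q_n-q_0=Y_nq_{n-1}-\sum_{k<n}Y_kA_kq_{k-1}.$$
By Lemma~\ref{pattern}(i) and (ii),
$$\|Y_n\|\le C|t|\min\Bigl(L^{-3/10},\frac{L^{1/5}}{K|1-z|}\Bigr),\qquad 1+\sum_k\|A_k\|\le4L^{6/25}.$$
The product of these two bounds is $O(L^{-1/50})$. Hence the $q_n$ are uniformly bounded, and
\begin{equation}\label{Qest}
|Q(z)-1|\le C\min\Bigl(L^{-1/50},\frac{L}{K|1-z|}\Bigr),\qquad z\in\T .
\end{equation}
In particular $Q$ has no zeros in the closed disk. Put
$$\cS_t=\frac{Q(z^{-2})}{Q(z^2)},\qquad F_m=-\int_\T(\cS_t-1)z^m .$$
This sequence is analytic in $t$, finitely supported, and zero at odd indices. From \eqref{Qest} we get
\begin{gather*}
\|\cH_0\|\le\sup|\cS_t-1|\to0,\qquad \|\cG_0\|\le\sup|(1-z^2)(\cS_t-1)|\le CL/K,\\
\sum|F_m|^2\le\int_\T|\cS_t-1|^2\le CL/K .
\end{gather*}

For $t\in[0,1]$, $Q$ is the reversed monic orthogonal polynomial on the unit circle with recurrence coefficients $t\xi_n$. Consider the Bernstein-Szeg\H{o} measure without masses whose Jost function is a multiple of $Q(z^2)$. Its scattering sequence is $F_m$ for $m\ge1$. The weight $|Q(z^2)|^{-2}$ on $\T$ has recurrence coefficients $\alpha_{2n}=t\xi_n$ and $\alpha_{2n+1}=0$. The Geronimus relation
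$$a_n^2=(1+\alpha_{2n})(1-\alpha_{2n+1}^2)(1-\alpha_{2n+2})$$
(see \cite{kn} or \cite[Theorem 3.1, Case 1]{gi}) and Theorem~\ref{march}(i) therefore give
\begin{equation}\label{ger}
r_{n+1}=(1+t\xi_n)(1-t\xi_{n+1})\,r_n,\qquad n\ge2 .
\end{equation}
Together with Lemma~\ref{pattern}(iii) this shows that $\sum_{n>N_0}w(n)|r_{n+1}-r_n|\le CL^{-1/5}$ for $t\in[0,1]$.

By analyticity \eqref{ger} holds in the whole disk $|t|\le L^{1/25}$. Since $r_n=1$ for large $n$,
\begin{equation}\label{prod}
1/r_n=(1+t\xi_n)\prod_{k>n}(1-t^2\xi_k^2),\qquad n\ge2 .
\end{equation}
Thus $|r_n-1|\le C/K$, and \eqref{e1} gives $|F_{2n}|\le CL/K$ for $n\ge2$. So both $\tau$ and $\mu$ are $O(L/K)$. For $N_0<n\le\ell$ we have $r_{n+1}=r_n$, and \eqref{e2} shows that $y_n=G_{2n}$ is $O(L^2/K^2)$.

Finally, \eqref{prod} gives
$$r_n=1-t\xi_n+t^2\sum_{k\ge n}\xi_k^2-t^3\xi_n\sum_{k\ge n}\xi_k^2+O(t^4).$$
Comparing this with \eqref{neu} order by order, we find that $F_{2n}=t\xi_n+O(t^3)$ for $n\ge2$. When $\xi_n=0$ we find moreover that $F_{2n}=-t^3\omega_n+O(t^4)$. So the cubic coefficient of $y_n$ is $-(\omega_n-\omega_{n+1})$, and \eqref{obs} provides the required $t$.
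\end{proof}

\begin{thm}\label{weights}
Let $w(n)\ge1$ be an arbitrary sequence. If
\begin{equation}\label{star}
w(1)+\dots+w(k)=O(w(k)^2),
\end{equation}
then for every measure $\rho$ we have $V\in\ell^1_w$ if and only if $\rho\in\cK$ and $\Gamma\in\ell^1_w$.

If \eqref{star} fails, then there are two absolutely continuous measures in $\cK$ such that $\Gamma\in\ell^1_w$ and $V\notin\ell^1_w$ for the first, while $V\in\ell^1_w$ and $\Gamma\notin\ell^1_w$ for the second.
\end{thm}

\begin{proof}
Assume \eqref{star}. Then $\sqrt{W(k)}-\sqrt{W(k-1)}\ge w(k)/(2\sqrt{W(k)})$ is bounded below. So $W(k)\ge ck^2$, and $w(k)\ge c'k$. Hence $T_n(u)=o(1/n)$ for $u\in\ell^1_w$. By Minkowski's inequality,
$$\Bigl(\sum_nw(n)T_n(u)^2\Bigr)^{1/2}\le\sum_k|u_k|\sqrt{W(k)}\le C\sum_kw(k)|u_k| .$$
Thus Theorem~\ref{solid} applies.

Now assume that \eqref{star} fails, and suppose first that $W(k)\ge ck^2$ for all $k$. Choose $0=k_0<k_1<\cdots$ with
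$$w(k_i)\le2^{-i}\sqrt{W(k_i)},\qquad W(k_{i+1})\ge4W(k_i),\qquad i\ge1 .$$
Let $u_{k_i}=\eps(iW(k_i))^{-1/2}$, and let $u_n=0$ for all other $n$. Then $u\in\ell^1_w$, and $u_{k_i}\le T_n(u)\le2u_{k_i}$ for $k_{i-1}<n\le k_i$. So $T_n(u)=o(1/n)$, and $T_n(u)\le\eps_0/n$ for all $n$ if $\eps$ is small. On the other hand,
$$\sum_nw(n)T_n(u)^2\ge\frac34\eps^2\sum_i\frac1i=\infty .$$
For the first measure put $F_{2n-1}=T_n(u)$ and $F_{2n}=0$. Then $\|\cH_0\|<1$ by Hilbert's inequality. Take $a_n=\tilde a_n$ and $b_n=\tilde b_n$, and apply Theorem~\ref{march}(ii) with $n_0=0$ and Lemma~\ref{lower}(ii). For the second measure take $a_n=1$ and $b_n=u_n$, and apply Theorem~\ref{critical} and Lemma~\ref{lower}(i).

It remains to treat the case $\liminf W(k)/k^2=0$. Start with $N_0=1$. Given $N_{i-1}$, choose $F^{(i)}$ by Lemma~\ref{block}, with $N_{i-1}$ in place of $N_0$ and $\eps=2^{-i-3}/W(N_{i-1})$. We use always the first kind of sequence, or always the second. Then choose $N_i>N_{i-1}$ so that $F^{(i)}_m=0$ for $m\ge2N_i$. The sum $F=\sum_iF^{(i)}$ satisfies $\|\cH_0\|\le1/8$.

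For $N_{i-1}<n\le N_i$, the numbers $\Gamma_n$ and $r_{n+1}-r_n$ are not affected by the $F^{(j)}$ with $j<i$. The Hankel operator of $\sum_{j>i}F^{(j)}$ has norm at most $2^{-i-3}/W(N_i)$. By the resolvent identity, passing from $F^{(i)}$ to $F$ changes each of these numbers by at most eight times that norm. So their weighted sums over $N_{i-1}<n\le N_i$ change by at most $2^{-i}$. Consequently one of the series
$$\sum w(n)\Gamma_n,\qquad \sum w(n)|r_{n+1}-r_n|$$
converges and the other diverges, according to the kind of sequence chosen.

By Theorem~\ref{march}(ii) with $n_0=0$, the measure with coefficients $\tilde a_n,\tilde b_n$ is in $\cK$, has no masses, and has scattering sequence $F_m$ for $m\ge2$. Since $F$ vanishes at odd indices, $\kappa_n=0$. So $V_n=|r_{n+1}-r_n|/r_n$, with $2/3\le r_n\le2$. This completes the proof.
\end{proof}

For increasing $w$, condition \eqref{star} just says that $\liminf w(n)/n>0$. The case $w=1$ shows that trace class perturbations are not characterized by the summability of $\Gamma$. We do not offer another spectral description of that class.

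We finish by returning to the setting of \cite{gi}. A \emph{Beurling weight} is an even sequence $\nu\ge1$ on $\Z$ with $\nu(0)=1$ and $\nu(n+m)\le\nu(n)\nu(m)$. Put $R=\lim\nu(n)^{1/n}=\inf_{n\ge1}\nu(n)^{1/n}$ and $\hat\nu(n)=(|n|+1)\nu(n)$. The notation $\mathcal P_-h\in\mathcal A^-_{\hat\nu}$ means that $\sum_{m\ge0}\hat\nu(m)|\int_\T hz^m|<\infty$.

\begin{coro}\label{beur}
Let $\nu$ be a Beurling weight which is increasing or has $R>1$. Then a measure $\rho$ satisfies $\sum n\nu(2n)V_n<\infty$ if and only if $\rho\in\cK$ and
\begin{equation}\label{proj}
\mathcal P_-\Bigl((1-z^2)\Bigl(\cS-\sum_{j=1}^N\frac{\gamma_jz_j}{z-z_j}\Bigr)\Bigr)\in\mathcal A^-_{\hat\nu}.
\end{equation}
If moreover $\sum_{n=0}^k\nu(n)=O(\nu(k))$, then the factor $1-z^2$ may be omitted.
\end{coro}

\begin{proof}
Let $w(n)=n\nu(2n)$. If $\nu$ is increasing, then $W(k)\le kw(k)\le w(k)^2$. If $R>1$, then $R^n\le\nu(n)\le CR^{3n/2}$, so $W(k)\le Ck^2R^{3k}\le Cw(k)^2$. Thus \eqref{star} holds. For $m\ge1$ the coefficient of $z^{-m}$ in \eqref{proj} is $-G_m$, and without the factor $1-z^2$ it is $-F_m$. Since $\nu(m\pm1)\le\nu(1)\nu(m)$, condition \eqref{proj} means that $\Gamma\in\ell^1_w$. The last assertion follows from $F_m=\sum_{k\ge0}G_{m+2k}$.
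\end{proof}

If $f$ continues analytically to a disk containing $1/z_j$, then $\gamma_jz_j$ is the residue of $\cS$ at $z_j$ exactly when $\rho_j$ is the canonical weight of \cite{ds,gi}. So \eqref{proj} combines the condition on the masses with the condition on the Fourier coefficients.

\begin{remark}
The corollary does not extend to all Beurling weights. Let $\log\nu(n)=\sup_{j\ge1}8^{-j}\operatorname{dist}(n,64^j\Z)$. Then $\log\nu(64^j)=8^{j-1}$ and $\nu(64^j/2)\ge\nu(64^j)^4$. Hence $w(n)=n\nu(2n)$ violates \eqref{star} at $k=64^j/2$.
\end{remark}

\begin{remark}\label{flat}
The factor $1-z^2$ cannot be omitted for every increasing weight with $R>1$. For $n\ge0$ let
$$h_j(n)=\min_{k\in\Z}\max\bigl(4^{-j}(n-16^jk),\,16^jk-n\bigr),\qquad \log\nu(\pm n)=n+\sup_{j\ge1}h_j(n).$$
Each $h_j$ is subadditive, with $h_j(n+1)\ge h_j(n)-1$ and $0\le h_j(n)\le\min(4^{-j}n,4^j)$. So $\nu$ is an increasing Beurling weight with $R\ge e$. It is constant on each interval $[m_j-4^{j-1},m_j]$, where $m_j=16^j-4^{j-1}$.

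Take $G_{m_j}=\eps2^{-j}/\hat\nu(m_j)$, let all other $G_m$ vanish, and put $F_m=\sum_{k\ge0}G_{m+2k}$. Then $\sum\hat\nu(m)G_m<\infty$, whereas $\sum\hat\nu(m)F_m\ge c\sum_j2^j=\infty$. For small $\eps$ the operator $\cH_0$ has small norm on $\ell^1$ as well as on $\ell^2$. So Theorem~\ref{march}(ii) with $n_0=0$ gives a measure whose Jost function, a multiple of $\sum_k(\cR_0\ve)_kz^k$, has no zeros in the closed disk. By Corollary~\ref{beur} it satisfies $\sum n\nu(2n)V_n<\infty$, and yet $\mathcal P_-\cS\notin\mathcal A^-_{\hat\nu}$. Thus \cite[Theorem 4.22]{gi}, which has no such factor, requires some regularity of $\nu$. It enters in the division lemma \cite[Lemma 4.2]{gi}, when the zero lies on or outside the unit circle.
\end{remark}

\end{document}
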